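# Tight Local Certification of the Diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local certification scheme gives a bit string to each of the $n$ nodes of a graph, so that the nodes can check a global property while each looks only $r$ hops away. For the property "the diameter is at most $k$", Censor-Hillel, Paz and Perry proved bounds of $\Omega(n/k)$ and $O(n\log n)$ bits at radius one. Feuilloley et al. determined the dependence on $r$ up to polylogarithmic factors.

We remove these gaps. For unweighted graphs the optimal certificate size is $\Theta(n/r)$ whenever $2r+1\le k\le(\frac12-\varepsilon)n$ and $r\le n/(40\log n)$. Our scheme gives every node its verified distance to every other node. We also prove two complementary results.

**1.** The constant $\frac12$ is a threshold: for $k\ge(\frac12+\varepsilon)n$, certificates of $O(\log n)$ bits suffice at radius one.

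**2.** With polynomially bounded edge weights, the optimal size is $\Theta(\frac nr\log n)$.

## 1 Introduction

Proof labeling schemes were introduced by Korman, Kutten and Peleg [12] and generalized by Göös and Suomela [11]. A prover writes a *certificate* on every node of a network. Each node then inspects its surroundings and accepts or rejects. If the network has the claimed property, some choice of certificates must make all nodes accept. Otherwise, every choice must make some node reject. The aim is to keep the longest certificate short.

An upper bound on the diameter is a standard example of a property that is expensive to certify. A lower bound needs only one distant pair of nodes as a witness, whereas an upper bound concerns all pairs.

**Radius one.** Censor-Hillel, Paz and Perry [5] showed that $O(n\log n)$ bits suffice to certify diameter at most $k$, and that $\Omega(n/k)$ bits are needed. This gap is recorded in Feuilloley's survey [6]. Bousquet, Esperet, Feuilloley and Zeitoun [4] obtained $O(n)$ bits for each fixed $k$ by renaming the nodes. The order of growth remained open when $k$ grows with $n$.

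**Larger radius.** Ostrovsky, Perry and Rosenbaum [13] studied how certificates shrink when nodes may look further. For the diameter, Feuilloley, Fraigniaud, Hirvonen, Paz and Perry [7] proved that the size at radius $r\le n/\log n$ is $n/r$ up to polylogarithmic factors. Their scheme stores a random sample of the entries of the distance matrix. It pays one logarithm to hit all long shortest paths and another to write down each entry.

### 1.1 Related work

On trees, Sedláček [14] certifies diameter at most $k$ with $O(\log k)$ bits. Approximate certification in general graphs is studied in [5].

Several of our tools are known. Encoding distances by small differences along a tree is standard in distance labeling [10], and the node ordering we use is due to Sekanina [15]. Certified renaming appears in [4]. We select distance layers by their residue, as in Baker's shifting method [2], and balance the selection by the rounding argument of Beck and Fiala [3]. Our lower bounds use the usual cut-and-paste argument [5, 7, 11]. One of our constructions combines the row and column gadget of Frischknecht, Holzer and Wattenhofer [9] with the bit gadget of Abboud, Censor-Hillel and Khoury [1].

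### 1.2 Our results

**Unweighted graphs.** Our main result fixes the certificate size up to a constant factor.

**Theorem 1.** *Fix $\varepsilon>0$ and let $n$ be sufficiently large. Suppose that*
$$1\le r\le \frac{n}{40\log n}\qquad\text{and}\qquad 2r+1\le k\le\left(\tfrac12-\varepsilon\right)n .$$
*Then the optimal size of a radius-$r$ scheme certifying that an $n$-node graph has diameter at most $k$ is $\Theta(n/r)$.*

At radius one this gives $\Theta(n)$ for all $3\le k\le(\frac12-\varepsilon)n$, improving both bounds of [5]. The upper bound follows from a more general statement.

**Theorem 2.** *For $1\le r\le n$ there is a radius-$r$ verifier with the following properties. Every $n$-node graph has certificates of $O(n/r+\log n)$ bits that all nodes accept. Whenever all nodes accept, the certificates name the nodes bijectively by $1,\dots,n$, and each node computes its exact distance to the node of each name.*

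Sums and extrema can be checked along a spanning tree with $O(\log n)$ further bits. Theorem 2 therefore gives the same upper bound for certifying the radius, the center and the average distance.

**Very large diameter.** The size collapses once $k$ passes $n/2$.

**Theorem 3.** *For $n/2\le k<n$, diameter at most $k$ can be certified at radius one with*
$$O\!\left(\frac{n\log n}{k+1-\lceil n/2\rceil}\right)$$
*bits. This is $O(\varepsilon^{-1}\log n)$ when $k\ge(\frac12+\varepsilon)n$.*

**Weighted graphs.** With weights, exactly one logarithm remains.

**Theorem 4.** *Fix $c\ge2$, let $n$ be sufficiently large, and let $1\le r\le n/12$. For $n$-node graphs with edge weights in $\{1,\dots,n^c\}$, the optimal size of a radius-$r$ scheme for weighted diameter at most $k$ is $\Theta(\frac nr\log n)$, for the worst choice of $k$.*

For unweighted graphs, we do not determine the optimum when $k\le 2r$, when $k=(\frac12+o(1))n$, or when $r$ is much larger than $n/\log n$.

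## 2 Preliminaries

Graphs are finite, connected and undirected, and are unweighted outside Section 5. Nodes have distinct identifiers of $O(\log n)$ bits. We write $d(u,v)$ for distance, $[m]$ for $\{1,\dots,m\}$, and $\log$ for the binary logarithm.

**Certification schemes.** The *radius-$r$ view* of $v$ is the subgraph induced by the nodes within $r$ hops of $v$. It includes their identifiers and certificates and any edge weights, and $v$ is marked. A *verifier* maps views to "accept" or "reject". A scheme for a property has *size* $s$ if both of the following hold.

1. Every graph with the property has certificates of at most $s$ bits that all nodes accept.
2. In every graph without the property, some node rejects under any assignment of certificates.

The verifier may depend on $k$ and $r$. Our lower bounds also allow it to depend on $n$. A node always rejects if it cannot parse a certificate that it needs.

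**Names.** We first give the nodes names such that consecutive names belong to nearby nodes.

**Lemma 1.** *With $O(\log n)$ bits at radius one, we can certify a rooted spanning tree, the depths of its nodes, the number $n$, and a naming $v_1,\dots,v_n$ in which the names in each subtree form an interval known to its root. For any rooted spanning tree, the prover can choose the naming so that $d(v_i,v_{i+1})\le3$ for all $i<n$.*

*Proof.* Node $v$ stores the identifiers of the root and of its parent, its depth, a number $N$, and a nonempty integer interval $I(v)$. Its name is $\min I(v)$ if its depth is even and $\max I(v)$ otherwise. The nodes check the following.

- Neighbors agree on the root identifier and on $N$.
- A node has depth zero exactly when it has the root identifier, and then its interval is $[N]$.
- Every other node has a neighboring parent whose depth is one smaller.
- The intervals of the children of $v$ partition $I(v)$ minus the name of $v$.

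If all checks pass, the parent pointers form a spanning tree. By induction from the leaves, the subtree of $v$ uses each name of $I(v)$ exactly once. In particular $N=n$.

Given a tree, the prover lists a node of even depth before the lists of its children, and a node of odd depth after them. Then the list of any subtree has its root at one end, and its root or a child of its root at the other end.

Let $v$ have even depth and children $z_1,\dots,z_p$. The list of $z_i$ ends at $z_i$ and starts within distance one of $z_i$. So the step from $v$ into the first list has length at most 2, and each step between consecutive lists has length at most 3. Odd depth is symmetric. ∎

**Rounding.** We use the following form of the Beck–Fiala argument [3].

**Lemma 2.** *Let $y_{j,a}$ be finitely many nonnegative vectors of $\ell_1$-norm at most $\Delta$. Let $x_{j,a}\ge0$ satisfy $\sum_a x_{j,a}=1$ for each $j$. Then one can choose an index $a_j$ for each $j$ so that, in every coordinate, $\sum_j y_{j,a_j}$ exceeds $\sum_{j,a}x_{j,a}y_{j,a}$ by at most $2\Delta$.*

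*Proof.* Let $F$ be the set of pairs with $0<x_{j,a}<1$, and suppose that it is nonempty. Call a coordinate $i$ *crowded* if $\sum_{(j,a)\in F}y_{j,a}(i)>2\Delta$. Fewer than $|F|/2$ coordinates are crowded. Every $j$ occurring in $F$ occurs at least twice, so at most $|F|/2$ values of $j$ occur.

Hence fewer than $|F|$ linear equations are needed to preserve all sums $\sum_a x_{j,a}$ and all crowded coordinates of $\sum x_{j,a}y_{j,a}$. Move the variables of $F$ in a nonzero direction satisfying these equations, until one of them reaches 0 or 1. Repeat until $F$ is empty.

A coordinate does not change while it is crowded. From the first moment at which it is not crowded, it changes by at most $2\Delta$ in total. ∎

## 3 Certifying the diameter

In this section we prove Theorems 1 and 2. We begin by separating the storage of distances from their verification.

**Definition.** A *distance encoding of radius $\rho$* assigns strings to the nodes of a graph named as in Lemma 1. A decoder that is given the radius-$\rho$ view of $v$, including the names and $n$, must output $d(v,v_1),\dots,d(v,v_n)$.

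The definition asks nothing of the decoder on dishonest strings. One more hop detects any wrong output.

**Lemma 3.** *A distance encoding of radius $r-1$ and size $s$ gives a verifier as in Theorem 2, with certificates of $s+O(\log n)$ bits.*

*Proof.* The nodes verify the naming. Each node $v$ then runs the decoder for itself and its neighbors, which is possible within its radius-$r$ view. It rejects unless each output is a vector of $n$ nonnegative integers. Write $f_i(v)$ for entry $i$ of the output at $v$. Node $v$ checks, for every $i$, that
$$f_i(v)=0\ \text{ if } v=v_i,\qquad f_i(v)=1+\min_{w\sim v}f_i(w)\ \text{ otherwise.}$$

True distances pass this check. Conversely, suppose that all nodes accept. Induction on $d(v,v_i)$ gives $f_i(v)\le d(v,v_i)$. Repeatedly moving to a minimizing neighbor reaches $v_i$ in $f_i(v)$ steps, which gives the reverse inequality. ∎

To certify diameter at most $k$, each node also checks that all its distances are at most $k$.

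### 3.1 A scheme for radius one

As a first step, let $v$ store $d(v,v_1)$ and the differences $d(v,v_{i+1})-d(v,v_i)$ for $i<n$. By Lemma 1 each difference lies in $\{-3,\dots,3\}$. This is a distance encoding of radius zero and size $3n+O(\log n)$. It proves Theorem 2 for $r<20$.

### 3.2 Checkpoints shared by a block

Now let $20\le r\le n$, and put $\ell=\lfloor(r-1)/19\rfloor$ and $m=\lfloor n/\ell\rfloor$. Cut the sequence $v_1,\dots,v_n$ into *blocks* $B_1,\dots,B_m$ of $\ell$ consecutive nodes, adding the remainder to the last block. Let $c_j$ be the first node of $B_j$. By Lemma 1,
$$\ell\le|B_j|<2\ell,\qquad d(u,u')\le6\ell\ \text{ for } u,u'\in B_j,\qquad d(c_j,c_{j+1})\le3\ell. \tag{1}$$

For $0\le a<\ell$ define
$$C_{j,a}=\{w: d(w,c_j)\equiv a \pmod \ell\}.$$
We will choose one such set for each block and call its nodes the *checkpoints* of the block. Only these nodes need to store exact distances to $B_j$. Since the whole block has the same checkpoints, the differences of Section 3.1 still cost $O(1)$ bits per distance.

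The next lemma shows that every choice of $a$ hits the relevant shortest paths early.

**Lemma 4.** *Let $u\in B_j$ and $d(v,u)>13\ell$. For every $a$, each shortest path from $v$ to $u$ meets $C_{j,a}$ within its first $13\ell$ steps.*

*Proof.* Let $z$ be the node reached after $13\ell$ steps. By (1),
$$d(z,c_j)\le d(z,u)+6\ell=d(v,u)-7\ell\le d(v,c_j)-\ell .$$
The distance to $c_j$ changes by at most one per step. It therefore takes every residue modulo $\ell$ between $v$ and $z$. ∎

We use the freedom in $a$ to spread the checkpoints evenly.

**Lemma 5.** *There are residues $a_1,\dots,a_m$ such that the sets $C_j=C_{j,a_j}$ satisfy*
$$\sum_{j=1}^m|C_j\cap B_i|\le \frac{8n}{\ell}\qquad\text{for every } i\in[m].$$

*Proof.* For fixed $j$, the sets $C_{j,a}$ partition the nodes. So at least $\ell/2$ residues $a$ satisfy $|C_{j,a}|\le2n/\ell$. Keep only those, and let $x_{j,a}\le2/\ell$ be the uniform distribution on them.

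Put $y_{j,a}(i)=|C_{j,a}\cap B_i|$. These vectors have $\ell_1$-norm at most $2n/\ell$, and
$$\sum_{j,a}x_{j,a}y_{j,a}(i)\le m\cdot\frac2\ell\cdot|B_i|\le\frac{4n}{\ell}.$$
Apply Lemma 2 with $\Delta=2n/\ell$. ∎

### 3.3 The full scheme

*Proof of Theorem 2.* For every $j$ and every $w\in C_j$, form a *record*. It consists of $a_j$ and the differences $d(w,v_{i+1})-d(w,v_i)$ for consecutive nodes $v_i,v_{i+1}$ of $B_j$. This takes at most $\lceil\log\ell\rceil+6\ell$ bits, and we pad it to exactly $7\ell$ bits.

Each node $w$ stores three items.

1. The numbers $\lfloor d(w,c_j)/\ell\rfloor$ for $j\in[m]$. Consecutive numbers differ by at most 3, by (1), so they take $O(m+\log n)$ bits.
2. An $m$-bit vector indicating the indices $j$ with $w\in C_j$.
3. A share of the records of its own block $B_i$. To form the shares, concatenate the records of all pairs $(w',j)$ with $w'\in B_i\cap C_j$, ordered by the name of $w'$ and then by $j$. By Lemma 5 this string has at most $56n$ bits. Divide it evenly among the nodes of $B_i$, in order of name.

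The total is $O(n/\ell+\log n)=O(n/r+\log n)$ bits per node.

Suppose that $w\in C_j$ and that we can read the strings of all nodes in the block of $w$. The vectors in item 2 locate the record of $(w,j)$ in the concatenated shares. The residue $a_j$ and item 1 give $d(w,c_j)$. The differences then give $d(w,u)$ for every $u\in B_j$.

The decoder at $v$ finds its distance to $u\in B_j$ as follows. If the name of $u$ occurs within $13\ell$ hops, it reads the distance from its view. Otherwise it outputs
$$\min\{d(v,w)+d(w,u): w\in C_j,\ d(v,w)\le13\ell\}.$$
Every term is at least $d(v,u)$, and by Lemma 4 some term equals $d(v,u)$.

The block of each such $w$ lies within $13\ell+6\ell\le r-1$ hops of $v$. We therefore have a distance encoding of radius $r-1$, and Lemma 3 completes the proof. ∎

### 3.4 Lower bound

All our lower bounds use the following lemma.

**Lemma 6.** *Let $G(x,y)$, for $x,y\in\mathcal X$, be graphs on a common node set $A\sqcup W\sqcup B$ with common identifiers. Suppose that:*

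1. *in the union of all these graphs, every path from $A$ to $B$ has at least $2r+1$ edges;*
2. *the edges meeting $A$, with their weights, depend only on $x$, those meeting $B$ depend only on $y$, and those inside $W$ are fixed;*
3. *every $G(x,x)$ has diameter at most $k$, while for $x\ne y$ at least one of $G(x,y)$ and $G(y,x)$ has larger diameter.*

*Then every radius-$r$ scheme for diameter at most $k$ has size at least $\frac{\log|\mathcal X|}{|W|}-1$.*

*Proof.* Fix accepted certificates of at most $s$ bits for each $G(x,x)$. Suppose that those for some $x\ne y$ agree on $W$, and that, say, $G(x,y)$ has diameter greater than $k$. In $G(x,y)$, give $A\cup W$ the certificates from $G(x,x)$ and give $B$ those from $G(y,y)$.

By condition 1, in the union graph each node is more than $r$ hops from $B$ or more than $r$ hops from $A$. In the first case its view is the same as in $G(x,x)$, and in the second it is the same as in $G(y,y)$. So all nodes accept, a contradiction. Hence $|\mathcal X|\le2^{(s+1)|W|}$. ∎

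In this section $\mathcal X$ is the family of all subsets of an $M$-element set, and $G(X,Y)$ will have diameter at most $k$ exactly when $X\subseteq Y$. This implies condition 3. It then suffices to achieve $M/|W|=\Omega(n/r)$. Put $h=\lceil\log n\rceil$.

**Small $k$.** We run many independent $h\times h$ instances over the same $O(h)$ paths.

**Lemma 7.** *If $2r+1\le k\le n/(8h)$, every radius-$r$ scheme has size at least $n/(64r)-1$.*

*Proof.* Take $4h$ disjoint paths with $k-2$ edges each. Call them $R_i$, $Q_i$, $S_{i,0}$ and $S_{i,1}$ for $i\in[h]$. Make their left ends a clique and their right ends a clique.

Choose a set $\Gamma\subseteq\{0,1\}^h$ of size $g=\lfloor n/(4h)\rfloor$, and let $X,Y\subseteq\Gamma\times[h]\times[h]$. For $\gamma\in\Gamma$ and $i,j\in[h]$, add the following nodes.

- A *left node* $u_{\gamma,i}$. It is adjacent to the left ends of $R_i$, of $S_{t,\gamma_t}$ for all $t$, and of each $Q_{j'}$ with $(\gamma,i,j')\notin X$.
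- A *right node* $w_{\gamma,j}$. It is adjacent to the right ends of $Q_j$, of $S_{t,1-\gamma_t}$ for all $t$, and of each $R_{i'}$ with $(\gamma,i',j)\in Y$.

This uses at most $4hk+2gh\le n$ nodes. Reach exactly $n$ by adding left nodes adjacent to all left ends.

Any two path nodes lie on a common cycle of length $2k-2$, so they are within distance $k-1$. A left or right node is within distance $2+(k-2)$ of every path node. Two left nodes are within distance $3\le k$, and so are two right nodes.

A left node and a right node are within distance $k$ exactly when they are attached to a common path. This always holds for the padding nodes. It holds for $u_{\gamma,i}$ and $w_{\gamma',j}$ when $\gamma\ne\gamma'$, through a position where the two strings differ. When $\gamma=\gamma'$, the only candidates are $Q_j$ and $R_i$, so it fails exactly when $(\gamma,i,j)\in X\setminus Y$. Thus the diameter is at most $k$ exactly when $X\subseteq Y$.

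Each path has $k-1\ge2r$ nodes. Let $W$ contain the first $2r$ nodes of every path, let $A$ be the left nodes, and let $B$ be the rest. Lemma 6 applies with $|W|=8hr$ and $M=gh^2\ge nh/8$. ∎

**Large $k$.** When $k$ is close to $n$, there is room for only a few long paths. We then use graphs with many antipodal pairs.

**Lemma 8.** *Let $H$ have diameter at most $k-1$ and at most $n-2M$ nodes, partitioned into $A_0,W,B_0$ with $d_H(A_0,B_0)\ge2r+1$. Let $p_1,\dots,p_M\in A_0$ and $q_1,\dots,q_M\in B_0$ be distinct nodes with no neighbors in $W$. Suppose that $d_H(p_i,q_i)=k-1$ for all $i$, and that every other pair of these $2M$ nodes is within distance $k-2$. Then every radius-$r$ scheme for $n$-node graphs has size at least $M/|W|-1$.*

*Proof.* A *leaf at $p$* is a new node adjacent only to $p$. A *twin of $p$* is a new node adjacent to $p$ and to its neighbors in $H$. In both cases we call $p$ the *base* of the new node.

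For $X,Y\subseteq[M]$, add a leaf at $p_i$ if $i\in X$ and a twin of $p_i$ otherwise. Add a leaf at $q_i$ if $i\notin Y$ and a twin of $q_i$ otherwise. Pad to $n$ nodes with further twins of $p_1$.

Replacing new nodes by their bases never lengthens a walk, so distances within $H$ are unchanged. Each new node is within distance $k$ of all of $H$. Two new nodes are within distance $k$ unless their bases are $p_i$ and $q_i$ for some $i$. In that case their distance is $k-1$ plus the number of leaves among the two. Hence the diameter is at most $k$ exactly when $X\subseteq Y$.

Put each new node on the side of its base and apply Lemma 6. ∎

*Proof of Theorem 1.* Since $n/r\ge40\log n$, the upper bound follows from Theorem 2. For the lower bound, Lemma 7 covers $k\le n/(8h)$. Otherwise $k>n/(10\log n)$, so $r\le k/4$. There are two cases.

*Case $k\le n/10$.* Let $b=\lfloor\sqrt n/4\rfloor$ and $L=k-1-2b$. For large $n$ we have $L\ge b$ and $L\ge2r+1$. Form $H$ from two copies of the grid on $\{0,\dots,b\}^2$. Join each corner $z$ of the first copy to the opposite corner $(b,b)-z$ of the second by a path of length $L$.

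Let $p$ be in the first grid and $q$ in the second. The shortest route between them that uses one joining path has length
$$L+\sum_{t=1}^{2}\min\{p^{(t)}+b-q^{(t)},\ b-p^{(t)}+q^{(t)}\}=k-1-\|p-q\|_1 ,$$
where superscripts denote coordinates. Any other path between them uses at least three joining paths and has length at least $3L\ge k-1$. So the displayed value is their distance.

A node of a joining path is within $L+2b=k-1$ of every grid node. Two nodes of joining paths lie on a closed walk of length at most $2L+4b$, so they too are within $k-1$. Two nodes of the same grid are within $2b\le k-2$.

Let $p_i$ and $q_i$ be the two copies of the $i$-th non-corner grid point, so that $M=(b+1)^2-4=\Omega(n)$. Let $W$ contain $2r$ consecutive interior nodes of each joining path, and let $A_0,B_0$ be the two components of $H-W$. Finally,
$$|V(H)|+2M\le4(b+1)^2+4k\le n$$
for large $n$. Lemma 8 applies with $|W|=8r$.

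*Case $n/10<k\le(\frac12-\varepsilon)n$.* Let $H$ be the cycle on $\mathbb Z_{2k-2}$ and let $M=\lfloor\min\{\varepsilon n,k/4\}\rfloor=\Omega(n)$. Then $|V(H)|+2M\le n$. Put $p_i=i$ and $q_i=i+k-1$.

The arc $\{0,\dots,M+1\}$ and its antipodal arc are separated on each side by $k-M-3\ge2r$ nodes. Let $W$ contain $2r$ consecutive nodes from each of these two gaps, and let $A_0,B_0$ be the components of $H-W$. Lemma 8 applies with $|W|=4r$.

In every case the size is $\Omega(n/r)-1=\Omega(n/r)$. ∎

## 4 Diameter above $n/2$

Two nodes at distance well above $n/2$ are separated by many cut nodes. It is enough to certify distances to a few of those.

*Proof of Theorem 3.* Put $t=k+1-\lceil n/2\rceil\ge1$. Apply Lemma 1 to a depth-first search tree. The nodes check that the intervals at the two ends of every edge are nested. This ensures that every edge joins an ancestor to a descendant.

Each node $v$ stores $\mathrm{low}(v)$, the least depth of a neighbor of a node in its subtree. This value is checked from the depths of the neighbors of $v$ and the values at its children. Call a non-root node $v$ *detached* if $\mathrm{low}(v)=\mathrm{depth}(v)-1$. For any node $z$, the components of $G-z$ are the subtrees of the detached children of $z$, together with at most one further component containing all remaining nodes.

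Each node also stores its *rank*, the number of detached nodes on its path to the root, itself included. Ranks are checked along tree edges. The prover announces a residue $a$ modulo $t$, and a detached node is *selected* if its rank is congruent to $a$. The prover can choose $a$ so that at most $n/t$ nodes are selected.

All nodes hold $a$ and a common list, and neighbors check that their copies agree. The list has an entry $(I(v),z,\alpha,\beta)$ for each selected node $v$. Here $z$ is the name of the parent of $v$. The numbers $\alpha$ and $\beta$ are the largest distances from $z$ to a node inside and outside the subtree of $v$, respectively. For each entry, every node also stores its distance $f$ to $z$, as a nonnegative integer. This takes $O(\frac nt\log n)$ bits.

Each selected node checks that its interval is on the list. For each entry $(I,z,\alpha,\beta)$, every node checks the following.

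- $\alpha+\beta\le k$.
- If its name is $z$ then $f=0$. Otherwise some neighbor holds the value $f-1$.
- If its name is in $I$ then $f\le\alpha$. Otherwise $f\le\beta$.

Suppose that the diameter is at most $k$. The parent of a selected node separates its subtree from the rest of the graph. So $\alpha+\beta$ is the distance between two nodes, and all checks pass.

Conversely, suppose that all checks pass but $d(u,w)=\delta\ge k+1$. Among the distance layers $1,\dots,\delta-1$ around $u$, let $j$ consist of a single node. Then $n\ge2+j+2(\delta-1-j)$, so $j\ge2\delta-n\ge2t$.

Each of these $j$ nodes separates $u$ from $w$. It therefore has a detached child whose subtree contains exactly one of $u$ and $w$. Hence the tree path from $u$ to $w$ contains the parent edges of at least $2t$ detached nodes.

One of the two vertical parts of this path contains at least $t$ of these edges. The corresponding detached nodes have consecutive ranks, so one of them is selected. Its interval contains the name of exactly one of $u$ and $w$. The second check makes each value $f$ an upper bound on the distance to $z$. The entry of this node thus gives $d(u,w)\le\alpha+\beta\le k$, a contradiction. ∎

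## 5 Weighted graphs

Distances are now weighted, while the radius of a view is still measured in hops. Lemma 3 remains valid with the check
$$f_i(v)=\min_{w\sim v}\{\mathrm{wt}(vw)+f_i(w)\}\qquad(v\ne v_i),$$
because all weights are positive.

*Proof of Theorem 4.*

**Upper bound.** For $r=1$, every node stores all its distances. For $r\ge2$, put $\ell=r-1$. For each node $u$, fix a shortest-path tree rooted at $u$, and let $C_{u,a}$ be the set of nodes whose hop depth in this tree is $a$ modulo $\ell$.

At least $\ell/2$ residues satisfy $|C_{u,a}|\le2n/\ell$. Apply Lemma 2 to the indicator vectors of these sets, with the uniform distribution for each $u$. Each node has fractional load at most $2n/\ell$, and $\Delta=2n/\ell$. We obtain sets $C_u=C_{u,a_u}$ such that every node lies in at most $6n/\ell$ of them.

A node $w\in C_u$ stores the name of $u$ and $d(w,u)$. This takes $O(\frac nr\log n)$ bits per node.

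The decoder at $v$ considers all $w\in C_u\cup\{u\}$ in its radius-$\ell$ view. It minimizes the distance from $v$ to $w$ within that view plus $d(w,u)$. The tree path from $v$ to $u$ meets $C_u\cup\{u\}$ within $\ell$ hops, so the minimum is $d(v,u)$. Now apply Lemma 3.

**Lower bound.** Let $N=\lfloor n/4\rfloor$, $k=5n$ and $x,y\in[N]^N$. Arrange $n-2N\ge6r$ nodes into three paths with at least $2r$ nodes each. Give each path positive integer weights of total $n$. Denote the ends of the paths by $a_1,a_2,a_3$ and $b_1,b_2,b_3$, and join $a_1,a_2,a_3$ pairwise by edges of weight $n$.

For $i,j\in[N]$, add the following nodes.

- A node $u_i$, joined to $a_1,a_2,a_3$ with weights $2n+1+i$, $2n+1-i$ and $2n+x_i$.
- A node $w_j$, joined to $b_1,b_2,b_3$ with weights $2n-j$, $2n+j$ and $2n-y_j$.

These new weights all lie in $[5n/3,\,7n/3]$. Two path nodes are within distance $3n$. An added node is within $10n/3$ of every path node, and two added nodes on the same side are within $14n/3$.

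The three direct routes from $u_i$ to $w_j$ have lengths
$$k+1+(i-j),\qquad k+1-(i-j),\qquad k+x_i-y_j .$$
Any other path between them uses a first edge, a last edge and one whole path. It also uses another whole path or another edge of weight at least $n$. Its length is therefore at least $10n/3+2n>k$.

So the diameter is at most $k$ exactly when $x_i\le y_i$ for all $i$. Let $A=\{u_1,\dots,u_N\}$, let $W$ contain the first $2r$ nodes of each path, and let $B$ be the rest. Lemma 6 with $\mathcal X=[N]^N$ shows that the size is at least
$$\frac{N\log N}{6r}-1=\Omega\!\left(\frac nr\log n\right).\qquad∎$$
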